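\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\epsilon}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exponential Blocklength Lower Bounds for $K$-User Broadcast Erasure Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known capacity-achieving codes for $K$-receiver broadcast packet erasure channels with feedback use about $2^K$ queues. We prove that an exponential cost cannot be avoided. For a channel with $K+1$ hidden Markov states and polynomial mixing time, the shortest code whose gap to capacity and error probability are at most $K^{-4}$ has blocklength $2^K$, up to polynomial factors. The converse covers all codes and all packet sizes. For the memoryless channel with independent, identically distributed erasures, linear network codes need blocklength $2^{\Theta(K)}$ to come within $K^{-6}$ of capacity. Both results rest on a stability version of the acyclic bound of index coding, which we derive from Razborov's argument on submodular complexity measures. The same tool gives an exponential subpacketization bound for near-optimal coded caching with arbitrary delivery.
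\end{abstract}

\section{Introduction}

On a broadcast packet erasure channel (BPEC), a packet that misses its destination is often overheard by other receivers. With ACK/NACK feedback, the transmitter can repair many such losses with one coded packet.

For two receivers the resulting gains are well understood. Georgiadis and Tassiulas found the memoryless capacity region \cite{GT}. Heindlmaier and Saeedi Bidokhti found it for hidden Markov memory \cite{HS,HSj}, using coding operations of Kuo and Wang \cite{KW}. They also showed that a backpressure algorithm with six queues is optimal.

For $K$ receivers, Wang \cite{Wang} and Gatzianas, Georgiadis and Tassiulas \cite{GGT} found the capacity region of several memoryless channels, including the symmetric ones. Their schemes, like the XOR policies of \cite{AGGT}, sort packets by the set of receivers that overheard them. There are $2^K$ such sets, so a packet may wait exponentially long for its coding partners. We ask whether this is a weakness of the schemes or a property of the channel: can capacity be approached within $\delta$ with a blocklength that is polynomial in $K$ and $1/\delta$?

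The closest lower bounds we know concern a noiseless link with fixed side information. Shanmugam et al.\ \cite{SJTLD} proved an exponential file-size bound for random caching with clique-cover delivery. Golovnev, Regev and Weinstein \cite{GRW} determined the length of scalar linear index codes on random graphs. Neither result applies to a feedback code, which may code its first transmissions and may shape the side information adaptively.

We answer the question in the negative, with three contributions.
\begin{itemize}
\item For a hidden Markov BPEC in which one receiver at a time has a better link, every code that comes within $o(K^{-3})$ of capacity has exponential blocklength (Theorem~\ref{thm:all}). At erasure probability $1/2$ the exponent is exact (Corollary~\ref{cor:main}).
\item For the symmetric memoryless BPEC with independent erasures, an exponential bound holds for every linear network code (Theorem~\ref{thm:lin}). This includes codes that use the proactive, or poisoned, packets of \cite{KW,HS}.
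\item In coded caching with $L$ subfiles per file, every delivery scheme exceeds the load of Maddah-Ali and Niesen by $\Omega(1/\log L)$, unless $L$ is exponential in $K$ (Theorem~\ref{thm:cache}).
\end{itemize}
The main tool is adapted from circuit complexity. Razborov \cite{Raz} showed that a submodular complexity measure is $O(d)$ on every Boolean function of $d$ variables. We prove a one-sided form of his result and apply it to the slack of an entropy inequality.

Sec.~\ref{sec:model} describes the model. Sec.~\ref{sec:outer} contains the converse results and Sec.~\ref{sec:ach} the coding scheme. Sec.~\ref{sec:cache} treats coded caching and Sec.~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{Notation and System Model}
\label{sec:model}

\subsection{Notation}
We write $[K]=\{1,\dots,K\}$, $J+k=J\cup\{k\}$, $J-k=J\setminus\{k\}$ and $x^+=\max(x,0)$. For a weight function $w$ and a set $A$, let $w(A)=\sum_{t\in A}w(t)$. Entropies are measured in packets, i.e., to the base $q$. The binary entropy function $h$ is measured in bits.

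An erasure probability $\eps\in(0,1)$ is fixed throughout, and $p=1-\eps$. The positive constants $c$, $a$, $K_0$ and those in $O(\cdot)$ depend only on $\eps$. We always assume $K\ge K_0$.

\subsection{System Model}
In slot $t$ the transmitter sends a packet $X_t\in\mathbb F_q$. The receivers in a random set $G_t\subseteq[K]$ obtain it and the others see an erasure. The set $G_t$ is then fed back.

The channel has two further parameters, $\gamma\in[0,1/2]$ and $\alpha\in(0,1]$. Let
\begin{equation}
b_i=\frac{\eps^i}{1-\eps^i},\qquad \beta=\sum_{i=1}^K b_i,\qquad M=K+(1-\gamma)\beta,\qquad C^*=\frac KM .
\end{equation}
Note that $\beta\le\eps/p^2$. The hidden state $S_t\in\{0,1,\dots,K\}$ is a stationary Markov chain with law $\pi_k=1/M$ for $k\in[K]$ and $\pi_0=(1-\gamma)\beta/M$. In each slot it is redrawn from $\pi$ with probability $\alpha$, and otherwise stays unchanged. Given the states, all erasures are independent. Receiver $k$ has erasure probability $(1-\gamma)\eps$ if $S_t=k$, and $\eps$ otherwise. One may think of a beam that drifts from one receiver to another.

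This is a $K$-receiver instance of the model in \cite{HS}. For $\gamma=0$ the state is irrelevant, and we set $\alpha=1$. The channel is then memoryless and its sum capacity is $C^*$ \cite{Wang,GGT}.

Receiver $k$ wants a message $W_k$. The messages are independent, and $W_k$ is uniform on a set of size $q^{F_k}$. Let $F=\frac1K\sum_kF_k$. A code of blocklength $n$ chooses $X_t$ as a function of the messages and $G^{t-1}$, and has sum rate $R=KF/n$. Shared randomness is allowed, and the decoders know $G^n$. A code is \emph{linear} if $W_k\in\mathbb F_q^{F_k}$ and each $X_t$ is an $\mathbb F_q$-linear combination of message packets. The coefficients may depend arbitrarily on the feedback.

Let $P_e$ be the probability that some receiver decodes incorrectly. The sum capacity $C$ is the supremum of the sum rates attainable with $P_e\to0$, where $n$ and $q$ may grow. The \emph{gap} of a code is
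\begin{equation}
\delta=(C^*-R)^++\eta,\qquad \text{where }\eta=P_e+h(P_e).
\end{equation}

\section{The Outer Bounds}
\label{sec:outer}

Let $\theta=1-2p\eps$ if $\gamma>0$, and $\theta=1-p\eps$ if $\gamma=0$.

\begin{theorem}[All codes]
\label{thm:all}
Let $\gamma>0$. For every $\alpha$ and $q$, every code of blocklength $n\le\theta^{-K}K^{-a}$ has gap
\[
\delta\ge\frac{c\,\gamma}{K\log^2(nK)} .
\]
This holds even if all terminals know the state sequence in advance.
\end{theorem}

\begin{theorem}[Linear codes, no memory]
\label{thm:lin}
Let $\gamma=0$. For every $q$, every linear code of blocklength $n\le2^{cK}$ has gap
\[
\delta\ge\frac{c}{K\log^4(nK)} .
\]
\end{theorem}

\begin{remark}
We have $1-C^*=\Theta(1/K)$, so $1/K$ is the scale of the entire retransmission overhead. At polynomial blocklength the theorems give a loss within a polylogarithmic factor of this scale.
\end{remark}

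The proofs have three steps, which we state next. They are assembled in Appendix~\ref{ap:thms}. Both theorems are trivial for $\eta>1/2$, so we assume $\eta\le1/2$.

\subsection{Slack in the Permutation Bound}
Let $\omega$ consist of $S^n$, $G^n$ and the shared randomness. The \emph{past} of slot $t$ consists of $S^n$, $G^{t-1}$ and the shared randomness. We write $H_\omega$ for entropy over the messages with $\omega$ fixed. For $J\subseteq[K]$, define
\[
Y_J^t=(X_{t'}:t'\le t,\ G_{t'}\cap J\ne\emptyset),\qquad u_J(t)=H_\omega(X_t\mid W_J,Y_J^{t-1}).
\]
The number $u_J(t)\in[0,1]$ is determined by the past and is nonincreasing in $J$.

Let $\sigma$ be an independent uniform permutation of $[K]$. Put $J_i=\{\sigma(1),\dots,\sigma(i)\}$ and $\Delta_i(t)=u_{J_{i-1}}(t)-u_{J_i}(t)$. Define
\begin{align*}
v_i&=\E\sum_t\big[u_{J_{i-1}}(t)-H_\omega(X_t\mid W_{J_{i-1}},Y_{J_i}^{t-1})\big],\\
\ell_i&=\E\sum_t\ind{S_t=\sigma(i)}\,(1-\Delta_i(t)),\\
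m&=n/M,\qquad s=m-(1-\eta)F,\qquad \Lambda=(K+\beta)s+K\eta F .
\end{align*}
The first step is the degraded-channel bound of \cite{Wang,GGT,HS} with its loss terms retained.

\begin{lemma}
\label{lem:slack}
We have $s\ge0$, and hence $C\le C^*$. Moreover, for all $i$ and $j$,
\begin{gather}
\Lambda\le6Km\delta,\qquad v_i\le\Lambda,\qquad \gamma p\,\eps^i\ell_i\le\Lambda, \label{eq:slack}\\
\E\sum_tu_{J_j}(t)-(K-j)F+K\eta F\le(1-\gamma)m\sum_{i=j+1}^Kb_i+\Lambda. \label{eq:red}
\end{gather}
If $\gamma=0$, then also $m-\Lambda\le\E\sum_t\Delta_i(t)\le m/p+\Lambda$.
\end{lemma}
The proof is in Appendix~\ref{ap:slack}.

\subsection{Stability of the Acyclic Bound}
The second step does not involve the channel. A \emph{side-information system} has $\kappa$ users and a finite set $\mc E$ of items. Item $t$ has a set $T_t$ of users and weights $w_k(t)\ge0$, with $w_k(t)=0$ for $k\notin T_t$. Let $N_k=\{t:k\notin T_t\}$. The system also has a submodular function $g:2^{\mc E}\to[0,\infty)$ with $g(\emptyset)=0$ and
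\begin{equation}
g(A)\ge g(A\cap N_k)+w_k(A)\qquad\text{for all $A$ and $k$}. \label{eq:dec}
\end{equation}
Informally, $T_t$ contains the users that know or want item $t$, and $w_k(t)$ is the amount that user $k$ wants. The value $g(A)$ is the redundancy spent on the items in $A$. Define
\[
\nu(t)=\frac1{|T_t|}\sum_kw_k(t),
\]
with $\nu(t)=0$ if $T_t$ is empty. For a set $I$ of users, the \emph{$I$-classes} are the classes of items with the same $T_t\cap I$.

\begin{prop}
\label{prop:stab}
Let $1\le d\le\kappa$. Let $I$ be a uniform set of $d$ users and let $k$ be uniform in $I$. Let $B=B(I,k)$ be any union of $I$-classes. Then
\begin{equation}
g(\mc E)\ge\nu(\mc E)+\frac{\E[w_k(B)-\nu(B)]}{4d+2}. \label{eq:stab}
\end{equation}
\end{prop}
The proof is in Appendix~\ref{ap:stab}.

\begin{remark}
For $B=\emptyset$ this is the acyclic bound of \cite{BBJK} averaged over orderings, as used in \cite{WTP,YMA}. That bound is met when each item can be combined with $|T_t|-1$ partners that have the same set $T_t$. The new term charges for items without partners. It loses only a factor $O(d)$, although there may be $2^d$ classes.
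\end{remark}

\subsection{From Feedback Codes to Side-Information Systems}
The third step reveals the messages and outputs of $j$ random receivers and keeps only the slots that all of them missed. In a good code, few retransmissions remain unknown after this conditioning. The adaptive code then behaves like a single round of index coding.

Fix $j\ge1$ and put $J=J_j$, $\kappa=K-j$ and $\rho=\eps^{j+1}$. Weights $a_k(t)$, $k\notin J$, are \emph{admissible} if
\begin{itemize}
\item they are determined by $J$ and the past of slot $t$;
\item $0\le a_k(t)\le u_J(t)-u_{J+k}(t)$;
\item in the case $\gamma>0$, $a_k(t)=0$ unless $S_t=k$.
\end{itemize}
Let $O_t=\{k\notin J:a_k(t)>0\}$. For distinct uniform $k,k',k''\notin J$, define
\[
P_1=\E\sum_ta_k(t),\qquad P_2=\E\sum_t\ind{k,k'\in O_t},\qquad P_3=\E\sum_t\ind{k,k',k''\in O_t}.
\]

\begin{prop}
\label{prop:master}
Suppose that $\kappa\ge4/p$, $2\le d\le\kappa$ and $8nM\theta^{d-2}\le\rho$. For every code and all admissible weights,
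\begin{equation}
\Theta:=\rho m+(m-P_1)^++P_2+\frac\Lambda\rho\ \ge\ \frac{p^2m}{64d}. \label{eq:master}
\end{equation}
\end{prop}
The proof is in Appendix~\ref{ap:master}.

To bound $\Lambda$ from below, we need weights with $P_1$ close to $m$ and $P_2$ small. For $\gamma>0$ the channel state provides them: by \eqref{eq:slack}, a good code serves the receiver with the better link. For $\gamma=0$ we must exclude that proactive coding makes new packets useful to many receivers at once. For linear codes this is done by the following lemma, proved in Appendix~\ref{ap:lin}.

\begin{lemma}
\label{lem:triple}
Let $\gamma=0$ and $\kappa\ge3$. For a linear code and the weights $a_k(t)=u_J(t)-u_{J+k}(t)$,
\[
P_3\le\frac{\rho m}{p^2}+\frac{184\,\Lambda}{p\,\eps\,\rho}.
\]
\end{lemma}

\section{Achievability}
\label{sec:ach}

We use a fixed-length version of the queue scheme of \cite{GGT}, together with an estimate of the hidden state. A batch has $F$ packets for each receiver, and there is a queue $\mc Q_T$ for each nonempty $T\subseteq[K]$.
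\begin{enumerate}
\item Each packet for receiver $k$ is sent once, in a slot with estimated state $k$. If its reception set $G$ does not contain $k$, it joins $\mc Q_{G+k}$.
\item The queues are served in order of increasing $|T|$, in slots with estimated state $0$. Queue $\mc Q_T$ gets a fixed number $n_T$ of slots, each carrying a new parity packet of its contents. A parity packet with reception set $G\not\subseteq T$ joins $\mc Q_{T\cup G}$.
\item After the last batch, any parity packets still needed are multicast to all receivers.
\end{enumerate}

\begin{theorem}
\label{thm:ach}
Let $\zeta\in(0,1)$. Suppose that $\gamma=0$ or $\alpha\le c\gamma^2\zeta^2/\log(K/\zeta)$. Then $C\ge C^*-\zeta$. Moreover, there is a linear code with
\[
R\ge C^*-\zeta,\qquad P_e\le\zeta,\qquad n\le2^K\big(K/(\alpha\zeta)\big)^a .
\]
\end{theorem}
The proof is in Appendix~\ref{ap:ach}. Together with the outer bounds, it gives our main conclusion.

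\begin{cor}
\label{cor:main}
The following statements hold for all large $K$.
\begin{enumerate}
\item Let $\eps=1/2$ and $\alpha=K^{-9}$, and fix $\gamma\in(0,1/2]$. The least blocklength of a code with $R\ge C-K^{-4}$ and $P_e\le K^{-4}$ lies between $2^KK^{-a}$ and $2^KK^a$.
\item Let $\gamma=0$. The least blocklength of a linear code with $R\ge C-K^{-6}$ and $P_e\le K^{-6}$ lies between $2^{cK}$ and $2^KK^a$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
Apply Theorem~\ref{thm:ach} with $\zeta=K^{-4}$ and $\zeta=K^{-6}$, respectively. Since $C\le C^*$, this gives the upper bounds. It also shows that the codes in question have gap $O(\zeta\log K)$. Below the stated lengths, Theorems~\ref{thm:all} and~\ref{thm:lin} force gaps $\Omega(\gamma K^{-3})$ and $\Omega(K^{-5})$, respectively.
\end{IEEEproof}

\begin{remark}
In the first statement, the mixing time and the inverse of every transition probability are polynomial in $K$. The exponential blocklength is therefore not caused by slow mixing or by rare states.
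\end{remark}

\section{An Application to Coded Caching}
\label{sec:cache}

Consider the caching problem of Maddah-Ali and Niesen \cite{MN} with $K$ users and at least $K$ independent uniform files. Each file consists of $L$ subfiles of equal, arbitrary size. The placement is uncoded and identical for all files: user $k$ stores subfile $x$ if $k\in G_x$. Each user stores a fraction $\mu\in(0,1)$ of the subfiles. For integer $\mu K$, the scheme of \cite{MN} has $L=\binom K{\mu K}$ and load
\[
R^*=\frac{K(1-\mu)}{1+\mu K},
\]
which is optimal for uncoded placement \cite{WTP,YMA}. Lower bounds on $L$ are known for placement delivery arrays \cite{YCTC,SZG}; see also \cite{CHWW} for fixed $L$. The next bound is robust to a small increase in load and places no restriction on the delivery.

\begin{theorem}
\label{thm:cache}
Let $d=\lceil4\log_2L/(\mu(1-\mu))\rceil$ and suppose that $d\le\mu(1-\mu)K/8$. Every zero-error delivery of $K$ distinct files, linear or not, has load at least
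\[
R^*+\frac{1-\mu}{8d+4}.
\]
In particular, for fixed $\mu$, load $R^*+O(1/K)$ requires $L=2^{\Omega(K)}$.
\end{theorem}
The proof is in Appendix~\ref{ap:cache}.

\section{Conclusion}
\label{sec:concl}

No family of codes approaches the feedback capacity of all hidden Markov BPECs with a blocklength that is polynomial in the number of receivers, the number of states, the mixing time and the inverse gap. For linear network codes this fails already on the symmetric memoryless channel.

Two questions are left open. First, Theorem~\ref{thm:lin} does not cover nonlinear codes or codes that split packets into subpackets, whereas Theorem~\ref{thm:all} does. Second, the gaps we prove are inverse polynomial in $K$, and we do not claim that their dependence on $K$ and $\log n$ is optimal.

\appendices

\section{Proof of Lemma~\ref{lem:slack}}
\label{ap:slack}

Identify each message set with a cyclic group. Let $V_k=W_k-\hat W_k$, where $\hat W_k$ is the estimate of receiver $k$, and let $V=(V_1,\dots,V_K)$. A nonconstant message has at least one bit, so Fano's bound gives
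\begin{equation}
\E H_\omega(V_k)\le\eta F_k,\qquad \E H_\omega(V)\le K\eta F. \label{eq:fano}
\end{equation}
For fixed $\omega$, the pair $(Y_k^n,V_k)$ determines $W_k$. Hence
\[
m-s=(1-\eta)F\le\E I_\omega(W_{\sigma(i)};Y_{J_i}^n\mid W_{J_{i-1}})
=\E\sum_t\ind{G_t\cap J_i\ne\emptyset}\,I_\omega(W_{\sigma(i)};X_t\mid W_{J_{i-1}},Y_{J_i}^{t-1}).
\]
The last mutual information is determined by $\sigma$ and the past. Given these, the indicator has mean $1-\eps^i+\gamma\eps^i\ind{S_t\in J_i}$. Dividing by $1-\eps^i$ gives
\begin{equation}
(1+b_i)(m-s)+v_i\le\E\sum_t\big(1+\gamma b_i\ind{S_t\in J_i}\big)\Delta_i(t). \label{eq:row}
\end{equation}

We have $\sum_i\Delta_i(t)\le1$ and $b_{r+1}\le\eps b_r$. So in a slot with $S_t=\sigma(r)$,
\[
\sum_ib_i\ind{S_t\in J_i}\Delta_i(t)=\sum_{i\ge r}b_i\Delta_i(t)\le b_r-p\,b_r(1-\Delta_r(t)).
\]
For each $r$, the expected number of such slots is $m$. Sum \eqref{eq:row} over all $i$ and use $n+\gamma\beta m=(K+\beta)m$ to obtain
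\[
\sum_iv_i+\gamma p\sum_ib_i\ell_i\le(K+\beta)s .
\]
This proves $s\ge0$, i.e., $(1-\eta)R\le C^*$, and the last two bounds in \eqref{eq:slack}. It follows that $F\le2m$. Also $m-F=(C^*-R)mM/K$ and $M\le K+\beta\le2K$. Thus $s\le2m\delta$ and $\Lambda\le6Km\delta$.

Let $\beta_j=\sum_{i\le j}b_i$. Summing \eqref{eq:row} over $i\le j$ only gives
\[
\E\sum_tu_{J_j}(t)\le n-(j+\beta_j)(m-s)+\gamma\beta_jm=(K-j)m+(1-\gamma)(\beta-\beta_j)m+(j+\beta_j)s .
\]
Since $m-F\le s$, this implies \eqref{eq:red}.

Finally let $\gamma=0$. Then \eqref{eq:row} gives $\E\sum_t\Delta_i(t)\ge m-s\ge m-\Lambda$. Summing \eqref{eq:row} over the other indices gives $\E\sum_t\Delta_i(t)\le(1+b_i)m+\Lambda\le m/p+\Lambda$.

\section{Proof of Proposition~\ref{prop:stab}}
\label{ap:stab}

The next lemma follows the two steps of Razborov's proof \cite{Raz}: bound a random function by induction, then express any function through random ones. His argument needs bounds on the variables and on their negations. We have no bound on the negations, and use level sets to avoid them.

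\begin{lemma}
\label{lem:raz}
Let $f:2^{\mc E}\to[0,\infty)$ be submodular with $f(\emptyset)=0$, and let $A_1,\dots,A_d\subseteq\mc E$. Let $x(t)\in\{0,1\}^d$ have entries $\ind{t\in A_i}$ and weight $|x(t)|$. For $\xi:\{0,1\}^d\to\{0,1\}$, put
\[
L_\tau(\xi)=\{t:|x(t)|+\xi(x(t))\ge\tau\},\qquad \Phi(\xi)=\sum_{\tau\ge1}f(L_\tau(\xi)).
\]
Then $\Phi(\xi)\le2f(\mc E)+4\sum_if(A_i)$ for every $\xi$.
\end{lemma}

\begin{IEEEproof}
We first show by induction on $d$ that a uniformly random $\xi$ satisfies
\begin{equation}
\E\Phi(\xi)\le\tfrac12f(\mc E)+\sum_if(A_i). \label{eq:rand}
\end{equation}
For $d=0$ this is an equality. For $d\ge1$, let $\xi_0$ and $\xi_1$ be the restrictions of $\xi$ to $x_d=0$ and $x_d=1$. Let $L^0_\tau$ and $L^1_\tau$ be their level sets with respect to $A_1,\dots,A_{d-1}$. We have $L^1_0=\mc E$ and $L^0_\tau\subseteq L^1_{\tau-1}$. Therefore the sets $L^0_\tau$ and $L^1_{\tau-1}\cap A_d$ have union $L_\tau(\xi)$ and intersection $L^0_\tau\cap A_d$. By submodularity,
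\[
f(L_\tau(\xi))\le f(L^0_\tau)+f(L^1_{\tau-1}\cap A_d)-f(L^0_\tau\cap A_d).
\]
Sum over $\tau\ge1$ and take expectations. Since $\xi_0$ and $\xi_1$ have the same law, the last two terms telescope to $f(A_d)$. This proves \eqref{eq:rand}.

The level sets of $\xi\vee\xi'$ and $\xi\wedge\xi'$ are the unions and intersections of those of $\xi$ and $\xi'$. As $f$ is nonnegative and submodular, both $\Phi(\xi\vee\xi')$ and $\Phi(\xi\wedge\xi')$ are at most $\Phi(\xi)+\Phi(\xi')$. Now fix $\xi$. Let $r$ be a uniformly random Boolean function and let $r'(x)=\ind{r(x)=\xi(x)}$. Then $\xi=(r\wedge r')\vee(\neg r\wedge\neg r')$, and each of $r,r',\neg r,\neg r'$ is uniform. So $\Phi(\xi)$ is at most four times the right side of \eqref{eq:rand}.
\end{IEEEproof}

We now prove the proposition. Let $f=g-\nu$, which is submodular with $f(\emptyset)=0$.

\emph{Step 1: $f\ge0$.} Start from a set $A$ and apply \eqref{eq:dec} to all users in a uniformly random order. An item $t\in A$ contributes $w_k(t)$ exactly when $k$ is the first user of $T_t$ in this order. Taking expectations gives $g(A)\ge\nu(A)$.

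\emph{Step 2: $f(N_k)$ is small on average.} Put $z_k(t)=w_k(t)-\nu(t)\ind{k\in T_t}$. Then $z_k(t)=0$ for $k\notin T_t$, and $\sum_kz_k(t)=0$. Inequality \eqref{eq:dec} becomes
\begin{equation}
f(A)\ge f(A\cap N_k)+z_k(A). \label{eq:fz}
\end{equation}
Take $A=\mc E$ and average over all users to obtain $\frac1\kappa\sum_kf(N_k)\le f(\mc E)$.

\emph{Step 3.} Apply Lemma~\ref{lem:raz} to the sets $N_i$, $i\in I$, so that $|x(t)|=|I\setminus T_t|$. Since $B$ is a union of $I$-classes, there is a $\xi$ with $\xi(x(t))=\ind{t\in B}$. Step 2 gives $\E\Phi(\xi)\le(4d+2)f(\mc E)$, where the expectation is over $(I,k)$. On the other hand, \eqref{eq:fz} and Step 1 give
\[
\Phi(\xi)\ge\sum_{\tau\ge1}z_k(L_\tau(\xi))=\sum_t|I\setminus T_t|\,z_k(t)+z_k(B).
\]
For fixed $t$, symmetry shows that $\E[\,|I\setminus T_t|\ind{k=i}]$ is the same for all $i\in T_t$. Hence the sum over $t$ has mean zero. As $z_k(B)\ge w_k(B)-\nu(B)$, we obtain \eqref{eq:stab}.

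\section{Proof of Proposition~\ref{prop:master}}
\label{ap:master}

\emph{The system.} Fix $\omega$ and $J$. The users are $[K]\setminus J$. Define
\begin{gather*}
\mc E=\{t\in[n]:G_t\cap J=\emptyset\},\qquad T_t=G_t\cup O_t,\qquad w_k(t)=a_k(t)\ind{k\notin G_t},\\
g(A)=\sum_{t\in A}u_J(t)-H_\omega(X_A\mid X_{[n]\setminus A},W_J,V).
\end{gather*}
Up to a modular function and a constant, $g(A)$ equals $H_\omega(X_{[n]\setminus A}\mid W_J,V)$. So $g$ is submodular. For $A'\subseteq A\subseteq\mc E$, the chain rule gives
\begin{equation}
g(A)-g(A')=\sum_{t\in A\setminus A'}u_J(t)-H_\omega(X_{A\setminus A'}\mid X_{[n]\setminus A},W_J,V). \label{eq:gdiff}
\end{equation}
The conditioning includes $W_J$ and $Y_J^n$. Thus \eqref{eq:gdiff} is nonnegative, and $g$ is monotone and nonnegative.

To check \eqref{eq:dec}, apply \eqref{eq:gdiff} to $\{t\in A:k\notin G_t\}$ and its subset $A\cap N_k$. The conditioning now includes $Y_k^n$ and $V$, and so determines $W_k$. Each slot in the difference therefore contributes at least $u_J(t)-u_{J+k}(t)\ge a_k(t)$. These contributions add up to at least $w_k(A)$, and monotonicity gives \eqref{eq:dec}.

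\emph{The acyclic bound is nearly tight.} The pair $(X^n,V)$ determines all messages, and $H_\omega(Y_J^n\mid W_J)=\sum_{t\notin\mc E}u_J(t)$. Hence
\[
H_\omega(X^n\mid Y_J^n,W_J,V)\ge\sum_{k\notin J}F_k-\sum_{t\notin\mc E}u_J(t)-H_\omega(V).
\]
By \eqref{eq:fano} and \eqref{eq:red},
\[
\E g(\mc E)\le(1-\gamma)m\sum_{i=j+1}^Kb_i+\Lambda .
\]
Given $J$, each member of $T_t$ is the first one in the order $\sigma$ with probability $1/|T_t|$. Therefore
\begin{align*}
\E\nu(\mc E)&=\sum_{i=j+1}^K\E\sum_{t=1}^na_{\sigma(i)}(t)\ind{G_t\cap J_i=\emptyset}\ind{O_t\cap J_{i-1}=\emptyset}\\
&\ge(1-\gamma)\sum_{i=j+1}^K\eps^i\big(P_1-(i-j-1)P_2\big).
\end{align*}
Here we used admissibility: if $a_{\sigma(i)}(t)>0$, then $G_t\cap J_i=\emptyset$ has probability $(1-\gamma)\eps^i$ given $\sigma$ and the past. Since $b_i-\eps^i\le\eps^{2i}/p$, we obtain
\begin{equation}
\E[g(\mc E)-\nu(\mc E)]\le\frac{\rho^2m}{p^2}+\frac{\rho(m-P_1)^+}p+\frac{\rho P_2}{p^2}+\Lambda\le\frac{\rho\Theta}{p^2}. \label{eq:up}
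\end{equation}

\emph{Most slots have no partner.} Draw $(I,k)$ as in Proposition~\ref{prop:stab}. Define
\[
B_0=\{t\in\mc E:w_k(t)>0\},\qquad B_1=\{t\in B_0:O_t\cap I=\{k\}\}.
\]
Let $B$ consist of the slots of $B_1$ that are alone in their $I$-class. As above,
\[
\E w_k(B_1)\ge(1-\gamma)\rho\big(P_1-(d-1)P_2\big)\ge\rho P_1/2-\rho dP_2 .
\]

For $t\in B_0$ we have $\nu(t)\le(a_k(t)+|O_t|-1)/(1+|G_t|)$. Condition on a past with $a_k(t)>0$ and on the event $G_t\cap(J+k)=\emptyset$, which has probability at most $\rho$. Then $|G_t|$ is binomial with parameters $\kappa-1$ and $p$, so $1/(1+|G_t|)$ has mean at most $1/(p\kappa)$. Thus
\[
\E\nu(B)\le\E\nu(B_0)\le\frac{\rho(P_1+\kappa P_2)}{p\kappa}\le\frac{\rho P_1}4+\frac{\rho P_2}p .
\]

Suppose that $t\in B_1$ shares its class with $t'\ne t$. If $\gamma=0$, we use the consequence $G_{t'}\cap(I-k)\subseteq G_t$, which has probability $(1-p\eps)^{d-1}$. If $\gamma>0$, then $G_t$ and $G_{t'}$ agree on $I\setminus\{S_t,S_{t'}\}$, which has probability at most $(1-2p\eps)^{d-2}$. In both cases
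\[
\E w_k(B_1\setminus B)\le n^2\theta^{d-2}\le\rho m/8 .
\]

The last three estimates give
\[
\E[w_k(B)-\nu(B)]\ge\frac{\rho P_1}4-\rho\Big(d+\frac1p\Big)P_2-\frac{\rho m}8\ge\frac{\rho m}8-\frac{2d\rho\Theta}{p^2}.
\]
Apply Proposition~\ref{prop:stab} for each $(\omega,J)$ and average. By \eqref{eq:up}, the left side is at most $6d\rho\Theta/p^2$. This proves \eqref{eq:master}.

\section{Proof of Lemma~\ref{lem:triple}}
\label{ap:lin}

Name the three random receivers $1,2,3$ and identify packets with their coefficient vectors. At any time, define the following spaces:
\begin{itemize}
\item $\mc A_k$ is spanned by the packets of $W_J$ and the packets received so far by $J+k$;
\item $\mc B_k$ is spanned by $\mc A_k$ and the packets of $W_k$, and $\mc B=\mc B_1\cap\mc B_2\cap\mc B_3$;
\item $\mc L$ is spanned by the packets of $W_J$ and all packets sent so far.
\end{itemize}
Consider a slot $t$ in which the vector $x$ is sent, with all spaces taken just before the slot. It is counted in $P_3$ exactly when $u_J(t)=1$ and $x\in\mc B$.

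\emph{Slots with $x\in\mc L$.} The number of slots with $x\notin\mc L$ is $H_\omega(X^n\mid W_J)\ge\sum_{k\notin J}F_k-H_\omega(V)$, and all of them have $u_J(t)=1$. By \eqref{eq:fano} and \eqref{eq:red}, the expected number of slots with $u_J(t)=1$ and $x\in\mc L$ is at most
\begin{equation}
m\sum_{i>j}b_i+\Lambda\le\rho m/p^2+\Lambda. \label{eq:old}
\end{equation}
It remains to count the slots with $x\in\mc B\setminus\mc L$.

\emph{Growth of intersections.} For subspaces $U_1,U_2,U_3$, define
\begin{align*}
\psi(U_1,U_2,U_3)&=\dim(U_1\cap U_2\cap U_3),\\
Q(U_1,U_2,U_3)&=\{y\in\mathbb F_q^3:\text{there is a $z$ with $z-y_kx\in U_k$ for all $k$}\}.
\end{align*}
If $x$ is added to $U_k$ for each $k\in G$, then $\psi$ grows by
\begin{equation}
\dim\big(Q(U_1,U_2,U_3)\cap\mathbb F_q^G\big)-|\{k\in G:x\in U_k\}|, \label{eq:inc}
\end{equation}
where $\mathbb F_q^G$ denotes the vectors supported on $G$. To see this, consider the space of pairs $(z,y)$ with $y\in\mathbb F_q^G$ and $z-y_kx\in U_k$ for all $k$. Projection to $y$ has the old intersection as its kernel. Projection to $z$ has the new intersection as its image, and its kernel has dimension $|\{k\in G:x\in U_k\}|$.

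Let $Q=Q(\mc B_1,\mc B_2,\mc B_3)$ and $O=\{k\in\{1,2,3\}:x\in\mc B_k\}$. The space $Q$ contains the space $Q_0$ of vectors that are constant outside $O$. Call the slot \emph{special} if $Q\ne Q_0$.

After the slot, the new $\mc B$ lies in $Z=\bigcap_k(\mc B_k+\langle x\rangle)$. This space contains $x$ and has dimension at most $\dim\mc B+3$. If the slot is not special, then $Z=\mc B+\langle x\rangle$. Now consider $\dim(\mc L+\mc B)-\dim\mc L$, which starts at zero and is never negative. It rises by at most $3$ in a special slot and does not rise in any other slot. It falls by one when $x\in\mc B\setminus\mc L$. Hence
\begin{equation}
\#\{\text{slots with }x\in\mc B\setminus\mc L\}\le3\,\#\{\text{special slots}\}. \label{eq:new}
\end{equation}

\emph{Special slots are rare.} Call a slot \emph{wasteful} if $x\in(\mc A_i+\mc B_k)\setminus\mc B_k$ for some $i\ne k$ in $\{1,2,3\}$. The expected number of wasteful slots is at most $6v_{j+2}\le6\Lambda$. Define the potential
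\begin{align}
D_1&=\psi(\mc B_1,\mc A_1+\mc B_2,\mc A_1+\mc B_3)-\dim(\mc A_1+\mc B) \label{eq:Da}\\
&=\big[\psi(\mc B_1,\mc A_1+\mc B_2,\mc A_1+\mc B_3)-\psi(\mc B_1,\mc B_2,\mc B_3)\big]+\big[\psi(\mc A_1,\mc B_2,\mc B_3)-\dim\mc A_1\big]. \label{eq:Db}
\end{align}
Define $D_2$ and $D_3$ symmetrically, and let $D=D_1+D_2+D_3$. Initially $D=0$. At the end, $D_1\le\dim\mc B_1-\dim\mc A_1\le H_\omega(V_1)$, so $\E D\le3\eta F\le\Lambda$. By \eqref{eq:Da} and the bound on $\dim Z$, the potential $D$ falls by at most $9$ in any slot.

Consider a slot that is not wasteful. Let $G\subseteq\{1,2,3\}$ be the set of indices whose spaces receive $x$; it is the full set if $G_t$ meets $J$. The first triple in \eqref{eq:Db} has the same set $O$ as $(\mc B_1,\mc B_2,\mc B_3)$, and its space $Q(\cdot)$ contains $Q$. There are two cases.
\begin{itemize}
\item Let $1\notin G$. The first bracket in \eqref{eq:Db} does not fall, by \eqref{eq:inc}. The second does not fall because $\mc A_1$ is unchanged.
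\item Let $1\in G$. Then $x$ is added to all three spaces of the first triple. By \eqref{eq:inc}, the first bracket changes by at least
\[
(\dim Q-|O|)-\big(\dim(Q\cap\mathbb F_q^G)-|O\cap G|\big)=\dim Q|_{G^c}-|O\setminus G|,
\]
where $Q|_{G^c}$ is the projection to the coordinates outside $G$. The second bracket falls by at most one. It does not fall if $G^c\subseteq O$, since $x$ then belongs to all three of its spaces after the slot. Finally, $\dim Q_0|_{G^c}=|O\setminus G|+\ind{G^c\not\subseteq O}$. So $D_1$ changes by at least
\[
\dim Q|_{G^c}-\dim Q_0|_{G^c}\ge0 .
\]
\end{itemize}
Thus no $D_i$ falls in a slot that is not wasteful.

Suppose that the slot is also special. Then some $y\in Q$ has $y_k\ne y_{k'}$ for two indices $k,k'\notin O$. Let $i$ be the third index. By the second case, $D_i$ rises when $G=\{i\}$. Given the past, this event has probability $p\eps^{j+2}=p\eps\rho$. Summing the expected changes of $D$ over all slots gives
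\[
p\eps\rho\;\E\#\{\text{special slots that are not wasteful}\}\le\Lambda+9\cdot6\Lambda .
\]
The expected number of special slots is therefore at most $61\Lambda/(p\eps\rho)$. The lemma follows from \eqref{eq:old} and \eqref{eq:new}.

\section{Proofs of Theorems~\ref{thm:all} and~\ref{thm:lin}}
\label{ap:thms}

Let $d$ be the least integer with $n\theta^{d-2}\le K^{-4}$, so that $2\le d=O(\log(nK))$. Let $c_1\in(0,1/2)$ be a constant chosen below. Put $r=1$ for Theorem~\ref{thm:all} and $r=2$ for Theorem~\ref{thm:lin}. Let $j\ge1$ be the least integer with $\rho=\eps^{j+1}\le c_1d^{-r}$. Then $\rho\ge\eps^2c_1d^{-r}$.

If $d\le K$, then $j=O(\log K)$, and for $K\ge K_0$ we have $\kappa\ge4/p$ and $8nM\theta^{d-2}\le16K^{-3}\le\rho$. So Proposition~\ref{prop:master} applies whenever $d\le K-j$. This holds if $n\le\theta^{-K}K^{-a}$ with $a$ large enough.

\emph{Theorem~\ref{thm:all}.} Take $a_k(t)=\ind{S_t=k}(u_J(t)-u_{J+k}(t))$. Then $P_2=0$, and \eqref{eq:slack} gives $m-P_1=\ell_{j+1}\le\Lambda/(\gamma p\rho)$. With $c_1=p^2/128$, inequality \eqref{eq:master} yields
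\[
\frac{2\Lambda}{\gamma p\rho}\ge\frac{p^2m}{128d}.
\]
Hence $\delta\ge\Lambda/(6Km)\ge c\gamma/(Kd^2)$. The past was defined to include $S^n$, so the argument also covers terminals that know the states.

\emph{Theorem~\ref{thm:lin}.} Take $a_k(t)=u_J(t)-u_{J+k}(t)\in\{0,1\}$ and let $o_t=|O_t|$. We have $o_t(o_t-1)\le o_t+o_t(o_t-2)^+$. The Cauchy--Schwarz inequality gives
\[
\E\sum_to_t(o_t-1)\le\E\sum_to_t+\Big(\E\sum_to_t\Big)^{1/2}\Big(\E\sum_to_t(o_t-1)(o_t-2)\Big)^{1/2}.
\]
Dividing by $\kappa(\kappa-1)$, we obtain $P_2\le P_1/(\kappa-1)+\sqrt{P_1P_3}$.

Suppose that $\Lambda\le\rho^2m$. Lemma~\ref{lem:slack} gives $m-\rho^2m\le P_1\le2m/p$, and Lemma~\ref{lem:triple} gives $P_3=O(\rho m)$. Hence
\[
\Theta=O\big(\sqrt\rho\,m+m/K\big)=O\big(\sqrt{c_1}+d/K\big)\,\frac md ,
\]
with implied constants that do not depend on $c_1$. Choose $c_1$ small, and then $c$ so small that $n\le2^{cK}$ implies $d\le c_1K$. This contradicts \eqref{eq:master}. So $\Lambda>\rho^2m$, and $\delta\ge\rho^2/(6K)\ge c/(Kd^4)$.

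\section{Proof of Theorem~\ref{thm:ach}}
\label{ap:ach}

\emph{Decoding.} Take $q\ge3n$ and generate the parity packets of each queue with a Cauchy matrix. Any $r$ parity packets then determine any $r$ missing packets of the queue. For $k\in T$, define two counts:
\begin{itemize}
\item $y_{k,T}$ is the number of packets in $\mc Q_T$ that $k$ did not receive;
\item $z_{k,T}$ is the number of parity packets of $\mc Q_T$ received by $k$ or by a receiver outside $T$.
\end{itemize}
In the final step we multicast $\max_{k\in T}(y_{k,T}-z_{k,T})^+$ further parity packets of $\mc Q_T$. Let $\Gamma$ be the sum of these numbers over $T$, for one batch.

If the multicast succeeds, receiver $k$ recovers each $\mc Q_T$ with $k\in T$, by downward induction on $|T|$. Indeed, a packet counted in $z_{k,T}$ was either received by $k$ or lies in a queue whose index set strictly contains $T$. Receiver $k$ thus recovers all of its own packets. Changing the reception set of one transmission raises $\Gamma$ by at most $2$.

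\emph{An ideal batch.} Assume first that all reception sets are independent, each with the law of the intended state. Let $n_T=\lfloor\bar n_T\rfloor$, where
\[
\bar n_T=(1-\gamma)F\sum_{r\ge1}\eps^{r(K-|T|+1)}(1-\eps^r)^{|T|-1}.
\]
For $k\in U\subseteq[K]$ and $i=K-|U|+1$, the binomial theorem gives
\[
\sum_{T:\,k\in T\subseteq U}\bar n_T=(1-\gamma)Fb_i .
\]
Grouping the sets $T$ by their largest element shows that $\sum_T\bar n_T=(1-\gamma)\beta F$.

With $\bar n_T$ in place of $n_T$, the sum of $\E[y_{k,T}-z_{k,T}]$ over all $T$ with $k\in T\subseteq U$ would be
\[
(1-\gamma)F\eps^i+\sum_{T:\,k\in T\subseteq U}\bar n_T\big[(\eps^i-\eps^{K-|T|+1})-(1-\eps^{K-|T|+1})\big]=0 .
\]
This holds for every $U$, so each term would vanish. For each $k$, rounding changes these means by at most $2^{K+1}$ in total.

Let $N=\lceil MF\rceil$. The counts $y_{k,T}$ and $z_{k,T}$ are sums of independent indicators over disjoint sets of slots. For each $k$, their variances add up to at most $2N$. By the Cauchy--Schwarz inequality, an ideal batch has
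\[
\E\Gamma\le K\big(2^{K+1}+\sqrt{2^{K+1}N}\big).
\]

\emph{Hidden states.} Let $\gamma>0$. Label a slot with the least $k$ whose erasure frequency in the previous $L$ slots is below $(1-\gamma/2)\eps$, and with $0$ if there is no such $k$. By Hoeffding's inequality, the label differs from the state with probability at most
\[
\lambda=\alpha L+K\exp(-\gamma^2\eps^2L/2).
\]
Under the assumption on $\alpha$, some $L=O(\gamma^{-2}\log(K/\zeta))$ gives $\lambda\le p\zeta^2/256$.

Send $N_b=\lceil4/\zeta\rceil$ batches, using $L$ idle slots followed by $N_b+1$ blocks of $N$ slots. Batch $r$ performs its first step in block $r$ and its second step in block $r+1$. A transmission for which no suitably labeled slot remains is treated as erased at all receivers. For $\gamma=0$, take $L=0$ and a fixed schedule; every batch is then ideal.

Draw the ideal reception sets of all transmissions in advance. Use them in correctly labeled slots, and use fresh samples in all other slots. This generates the true channel law. The number of visits to a state in one block has variance at most $2N/\alpha$. Hence, on average, at most $4\lambda N+(K+1)\sqrt{2N/\alpha}$ transmissions of a batch are mislabeled or find no slot. For an actual batch, therefore,
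\begin{equation}
\E\Gamma\le K\big(2^{K+1}+\sqrt{2^{K+1}N}\big)+8\lambda N+2(K+1)\sqrt{2N/\alpha}. \label{eq:def}
\end{equation}
This is at most $p\zeta^2N/16$ for a suitable $F=2^K(K/(\alpha\zeta))^{O(1)}$.

\emph{The final multicast.} By Markov's inequality, at most $p\zeta N_bN/8$ further packets are needed in total, except with probability $\zeta/2$. Send them with an MDS code of length $\lceil\zeta N_bN/4\rceil$. In every state, each receiver has success probability at least $p$. By Hoeffding's inequality, all receivers decode except with probability $\zeta/2$. The blocklength and sum rate are
\[
n=L+(N_b+1)N+\lceil\zeta N_bN/4\rceil,\qquad R=KFN_b/n\ge C^*-\zeta .
\]

Finally, let $F\to\infty$. By the ergodic theorem, the fraction of mislabeled slots in each block converges in probability to a value at most $\lambda$. The other contributions in \eqref{eq:def} are $o(N)$. Hence $P_e\to0$, and $C\ge C^*-\zeta$.

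\section{Proof of Theorem~\ref{thm:cache}}
\label{ap:cache}

Let user $i$ request file $i$. Let $X$ be the broadcast and $R$ its load, with entropy measured in files. The items are the pairs $t=(x,i)$ with $i\notin G_x$, standing for subfile $x$ of file $i$. Put $T_t=G_x+i$ and $w_k(t)=\ind{k=i}/L$. Let $g(A)$ be the entropy of $X$ given all subfiles outside $A$. Since the subfiles are independent and determine $X$,
\[
g(A)=|A|/L-H(\text{subfiles in }A\mid X,\text{ all other subfiles}).
\]
As in Appendix~\ref{ap:master}, this is a side-information system. Also $g(\mc E)\le R$.

Let $G=G_x$ for a uniform $x$, so that $\E|G|=\mu K$. We have $\nu(\mc E)=\E\varphi(|G|)$ with $\varphi(y)=(K-y)/(1+y)$, and $\varphi(\mu K)=R^*$. The function $\varphi$ exceeds its tangent at $\mu K$ by
\[
\frac{(K+1)(y-\mu K)^2}{(1+y)(1+\mu K)^2}.
\]
In particular, $\nu(\mc E)\ge R^*$. Call an item \emph{light} if $1+|G_x|\le(1+\mu K)/2$. For such $x$ the excess is at least $\varphi(|G_x|)/4$. So the light items have total $\nu$-weight at most $4(\nu(\mc E)-R^*)$. Every other item has $\nu(t)\le2/(\mu KL)$.

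Fix $(I,k)$. For $U\subseteq I-k$, let $r_0(U)=\Pr[G\cap I=U]$ and $r_1(U)=\Pr[G\cap I=U+k]$. The class $T_t\cap I=U+k$ has $w_k$-weight $r_0(U)$. Its non-light items with $i\notin I$ have $\nu$-weight at most $2r_1(U)/\mu$. The non-light items with $i\in I$ have $\nu$-weight at most $2d/(\mu K)$ over all classes together.

Let $B$ be the union of the classes $U+k$ with $r_0(U)\ge r_1(U)$. Since $\sum_Ur_0(U)=1-\mu$,
\[
w_k(B)-\nu(B)\ge1-\mu-\frac2\mu\sum_U\min\{r_0(U),r_1(U)\}-\frac{2d}{\mu K}-4(\nu(\mc E)-R^*).
\]
We have $h(y)\ge2\min(y,1-y)$. So the sum over $U$ is at most half the entropy, in bits, of $\ind{k\in G}$ given $G\cap(I-k)$. By the chain rule, these entropies add up to at most $\log_2L$ over $k\in I$. Proposition~\ref{prop:stab} now gives
\[
(4d+2)(R-\nu(\mc E))+4(\nu(\mc E)-R^*)\ge1-\mu-\frac{\log_2L}{\mu d}-\frac{2d}{\mu K}\ge\frac{1-\mu}2 .
\]
The left side is at most $(4d+2)(R-R^*)$, which proves the theorem.

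\end{document}
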